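# Characterization of the squared Gaussian and permanental processes comparable to independent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a squared Gaussian vector stochastically dominates a vector of independent squared Gaussian variables if and only if each principal minor of its covariance is at least the corresponding product of variances. We also characterize its domination by independent exponential variables. This second characterization comes from an isomorphism theorem that holds for every covariance and involves a determinantal random set. Both results extend to permanental vectors with nonsymmetric Green kernels, for which the first one is the optimal form of the permanental inequality of Marcus and Rosen.

## 1. Introduction

A random vector $\phi$ of $\mathbb R^n$ *stochastically dominates* a random vector $\psi$ if
$$\mathbb E F(\phi)\ge \mathbb E F(\psi)$$
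for every bounded measurable $F$ that is increasing in each variable. We then write $\phi\succeq\psi$. For processes, the relation is required of all finite-dimensional marginals.

Let $\eta$ be a centered Gaussian vector with covariance $G$, and set $\eta^2=(\eta_i^2)_{1\le i\le n}$. The inequalities of Anderson [1], Šidák [22] and Royen [21] hold for every $G$, but they concern symmetric convex events. Much less is known about arbitrary monotone functions of $\eta^2$. Evans [10] asked when any two increasing functions of $\eta^2$ are positively correlated, and Eisenbaum [7] related this question to the stochastic comparison of squared Gaussian vectors. The available tools, such as the FKG inequality [13] and Dynkin's isomorphism theorem [5], require $\eta^2$ to be infinitely divisible. This is a severe restriction on $G$ [3, 8, 11].

We consider the most basic comparison problem: when does $\eta^2$ dominate, or when is it dominated by, a vector of independent variables?

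Two sufficient conditions are known for the lower bound. Let $Z_1,Z_2,\dots$ be independent standard Gaussian variables. A classical conditioning argument gives $\eta^2\succeq(s_iZ_i^2)$ when $s_i$ is the variance of $\eta_i$ given $\eta_1,\dots,\eta_{i-1}$. For permanental vectors whose kernel is a Green function, Marcus and Rosen [19] proved the corresponding inequality with $s_i=1/G^{-1}(i,i)$. They called it the permanental inequality and used it in place of Sudakov's minoration. To our knowledge, exact criteria were known only for $\{0,1\}$-valued fields, notably stationary determinantal processes [15, 17] and downward FKG measures [16].

For a set of indices $A$, denote by $G_A$ the corresponding principal submatrix of $G$.

**Theorem 1.1.** *Let $\eta$ be a centered Gaussian vector of $\mathbb R^n$ with covariance $G$, and let $s_1,\dots,s_n>0$. The following properties are equivalent:*

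1. *$\eta^2\succeq (s_iZ_i^2)_{1\le i\le n}$.*
2. *For every $b\in\mathbb R^n$, $(\eta+b)^2\succeq (s_iZ_i^2)_{1\le i\le n}$.*
3. *For every nonempty $A\subset\{1,\dots,n\}$,*
$$\det G_A\ \ge\ \prod_{i\in A}s_i .\tag{1.1}$$

In the variables $\log s_i$, condition (1.1) describes the polyhedron attached to the submodular function $A\mapsto\log\det G_A$. By Edmonds [6], its vertices are exactly the points obtained by successive conditioning in the $n!$ possible orders. The theorem says that the whole polyhedron is admissible, and nothing else. For two variables with variance $1$ and correlation $\rho$, the best common value of $s_1,s_2$ is $\sqrt{1-\rho^2}$, whereas both earlier bounds give $1-\rho^2$.

For the upper bound, the right reference law is the exponential one, as Remark 3.2 will show. Let $\mathbf e_1,\mathbf e_2,\dots$ be independent exponential variables with mean $1$.

**Theorem 1.2.** *With the same notation, set $S=\operatorname{Diag}(s_1,\dots,s_n)$ and let $\tilde\eta$ be a copy of $\eta$. The following properties are equivalent:*

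1. *$(s_i\mathbf e_i)_{1\le i\le n}\succeq\frac12\eta^2$.*
2. *$S-G$ is positive semidefinite.*
3. *There is a random subset $\mathcal D$ of $\{1,\dots,n\}$ such that, with $\eta,\tilde\eta,\mathcal D,\mathbf e$ independent,*
$$\Big(\tfrac12\eta_i^2+\tfrac12\tilde\eta_i^2+s_i\mathbf e_i\,\mathbf 1_{\{i\in\mathcal D\}}\Big)_{1\le i\le n}\overset{\text{(law)}}{=}(s_i\mathbf e_i)_{1\le i\le n}.\tag{1.2}$$

*The set $\mathcal D$ is then determinantal with kernel $I-S^{-1}G$.*

Like Dynkin's theorem, (1.2) identifies the law of a squared Gaussian field increased by an independent nonnegative field. Unlike it, (1.2) applies to every covariance, provided $S$ is large enough. It rests on the reciprocity between permanental and determinantal generating functions, which goes back to Macchi [18]; see also [12].

For processes we obtain the following.

**Corollary 1.3.** *Let $(\eta_x)_{x\in E}$ be a centered Gaussian process with covariance $G$ on a countable set $E$, and let $s>0$.*

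1. *$\eta^2\succeq(sZ_x^2)_{x\in E}$ if and only if $s\le\inf_A(\det G_A)^{1/|A|}$, where $A$ runs over the nonempty finite subsets of $E$.*
2. *$(s\mathbf e_x)_{x\in E}\succeq\frac12\eta^2$ if and only if $G$ defines an operator on $\ell^2(E)$ of norm at most $s$.*
3. *If $G$ is a bounded operator, then*
$$\eta^2\succeq\big(e^{(\log G)(x,x)}Z_x^2\big)_{x\in E}.$$
*When $E$ is finite and $G$ is invertible, none of these coefficients can be increased. When $E$ is an amenable group and $G$ is translation invariant, their common value is the infimum in (1).*

Thus, for a stationary field on $\mathbb Z^d$ with bounded spectral density $f$, the two optimal constants are the geometric mean and the essential supremum of $f$.

We do not obtain a criterion for the comparison of two arbitrary squared Gaussian vectors, and we do not settle Evans's question. We make no use of the main theorem of [7]. (In the derivation of inequality (2.11) there, the Dirac mass in $\partial^2|x_ix_j|/\partial x_i^2$ appears to have been omitted.)

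Section 2 proves Theorem 1.1, in a form that covers vector-valued coordinates and arbitrary norms. Section 3 proves Theorem 1.2 and Corollary 1.3. Section 4 treats permanental vectors with nonsymmetric kernels and any index.

## 2. Proof of Theorem 1.1

In this section $G$ is a real square matrix divided into $n\times n$ blocks, the $i$th diagonal block having size $d_i$. For $A\subset\{1,\dots,n\}$, $G_A$ is made of the blocks with both indices in $A$. When $G_A$ is invertible and $B=A^c$, we write
$$G/G_A=G_B-G_{BA}G_A^{-1}G_{AB}$$
for the Schur complement. Recall that
$$\det (G/G_A)_C=\frac{\det G_{A\cup C}}{\det G_A}\qquad(C\subset B).\tag{2.1}$$
We say that $G$ *satisfies* (M) if $\det G_A\ge1$ for every nonempty $A$.

**Theorem 2.1.** *Let $\eta=(\eta_1,\dots,\eta_n)$, with $\eta_i\in\mathbb R^{d_i}$, be a centered Gaussian vector whose covariance satisfies* (M). *For each $i$, let $\|\cdot\|_i$ be a norm on $\mathbb R^{d_i}$ whose unit ball has the same volume as the Euclidean unit ball. Then for every $b=(b_1,\dots,b_n)$,*
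$$\big(\|\eta_i+b_i\|_i\big)_{1\le i\le n}\succeq\big(|Z_i|\big)_{1\le i\le n},$$
*where the $Z_i$ are independent standard Gaussian vectors of $\mathbb R^{d_i}$.*

Conditioning alone cannot prove this, because Schur complements do not inherit (M). We first deform $G$, at constant determinant, until one of them does. The idea of reaching a nonvertex point of such a polyhedron by treating one variable only partially comes from rate splitting in information theory [20].

For $n\ge2$, isolate the last block and, when $H$ is invertible, define for $\theta\in[0,1]$
$$G=\begin{pmatrix}H&U\\V&W\end{pmatrix},\qquad G^\theta=\begin{pmatrix}H&\theta U\\ \theta V&W-(1-\theta^2)VH^{-1}U\end{pmatrix}.\tag{2.2}$$
The Schur complement of $H$ in $G^\theta$ does not depend on $\theta$. Hence $\det G^\theta=\det G$.

**Lemma 2.2.** *Let $n\ge2$ and let $G$, symmetric or not, satisfy* (M). *There exist $\theta\in[0,1]$ and a nonempty proper subset $A$ of $\{1,\dots,n\}$ such that both $G^\theta_A$ and $G^\theta/G^\theta_A$ satisfy* (M).

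*Proof.* The set of parameters in $[0,1]$ for which $G^\theta$ satisfies (M) is closed and contains $1$. Let $\theta$ be its smallest element.

If $\theta=0$, the matrix $G^0$ is block diagonal, and $A=\{1,\dots,n-1\}$ is suitable.

Suppose that $\theta>0$. If $\det G^\theta_A>1$ for every nonempty proper $A$, the same holds for slightly smaller parameters. Since the full determinant is constant, this contradicts the minimality of $\theta$. So $\det G^\theta_A=1$ for some nonempty proper $A$, and (2.1) shows that $G^\theta/G^\theta_A$ satisfies (M). The matrix $G^\theta_A$ satisfies (M) because $G^\theta$ does. ∎

*Proof of Theorem 2.1.* We argue by induction on $n$, for all shifts $b$ simultaneously. Note that (M) makes $G$ positive definite.

Let $n=1$ and let $K$ be the unit ball of the norm. Then
$$\mathbb P(\|\eta+b\|\le t)=\mathbb P\big(Z\in G^{-1/2}(tK-b)\big).$$
Since $\det G\ge1$, the set on the right has at most the volume of the Euclidean ball of radius $t$. The density of $Z$ is radial and decreasing, so this probability is at most $\mathbb P(|Z|\le t)$.

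Let $n\ge2$, and take $\theta$ and $A$ from Lemma 2.2. Set $\eta'=(\eta_1,\dots,\eta_{n-1})$ and write
$$\eta_n=m+\xi,\qquad m=VH^{-1}\eta',$$
where $\xi$ is centered Gaussian and independent of $\eta'$. The vector
$$\eta^\theta=(\eta',\theta m+\xi)$$
has covariance $G^\theta$. Put $b^\theta=(b_1,\dots,b_{n-1},\theta b_n)$ and
$$X_i=\|\eta^\theta_i+b^\theta_i\|_i,\qquad 1\le i\le n.$$

Anderson's inequality [1] states that $\mathbb P(\xi+\theta y\in C)\ge\mathbb P(\xi+y\in C)$ for every symmetric convex set $C$, every $y$ and every $\theta\in[0,1]$. Apply it conditionally on $\eta'$, with $y=m+b_n$ and with $C$ a ball for $\|\cdot\|_n$. It shows that, given $\eta'$, the variable $\|\eta_n+b_n\|_n$ dominates $X_n$. The other coordinates are unchanged and are functions of $\eta'$. Therefore
$$\big(\|\eta_i+b_i\|_i\big)_{1\le i\le n}\succeq X.\tag{2.3}$$

Let $B=A^c$. Given $\eta^\theta_A$, the vector $\eta^\theta_B+b^\theta_B$ is Gaussian with covariance $G^\theta/G^\theta_A$ and some mean. The induction hypothesis allows an arbitrary mean, so the conditional law of $X_B$ dominates the law of $(|Z_i|)_{i\in B}$. For $F$ bounded and increasing, we get
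$$\mathbb EF(X_A,X_B)\ge\mathbb E\bar F(X_A),\qquad \bar F(x)=\mathbb EF\big(x,(|Z_i|)_{i\in B}\big).$$
The function $\bar F$ is increasing and $G^\theta_A$ satisfies (M). A second use of the induction hypothesis gives
$$\mathbb E\bar F(X_A)\ge\mathbb E\bar F\big((|Z_i|)_{i\in A}\big)=\mathbb EF\big((|Z_i|)_{1\le i\le n}\big).$$
Together with (2.3), this completes the induction. ∎

*Proof of Theorem 1.1.* Replacing $\eta_i$ by $\eta_i/\sqrt{s_i}$, we may assume that every $s_i$ equals $1$. Then (3) implies (2) by Theorem 2.1 with $d_i=1$, and (2) contains (1).

Assume (1), and apply it to the decreasing function $x\mapsto\exp(-\frac\lambda2\sum_{i\in A}x_i)$ on $\mathbb R^n_+$. This gives
$$\det(I+\lambda G_A)\ge(1+\lambda)^{|A|}\qquad(\lambda>0).\tag{2.4}$$
Dividing by $\lambda^{|A|}$ and letting $\lambda\to\infty$ yields $\det G_A\ge1$. ∎

**Remark 2.3.** The value $1/G^{-1}(i,i)$ of [19] is the exact threshold for the strong stochastic order used in [7]. Let $Q=G^{-1}$, and let $h$ and $f$ be the densities of $(|\eta_i|)$ and $(\sqrt{s_i}|Z_i|)$. Since $f$ is a product, the strong order
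$$f(x)h(y)\le f(x\wedge y)h(x\vee y)$$
holds exactly when $h/f$ is increasing. Now $h/f$ is proportional to
$$\exp\Big(\tfrac12\sum_i(s_i^{-1}-Q_{ii})x_i^2\Big)\sum_{\varepsilon\in\{-1,1\}^n}\exp\Big(-\sum_{i<j}Q_{ij}\varepsilon_i\varepsilon_jx_ix_j\Big).$$
The sum over $\varepsilon$ is even and convex in each variable, hence increasing on $\mathbb R_+^n$. It is constant on the coordinate axes. So the strong order holds if and only if $s_i\le1/Q_{ii}$ for every $i$. In particular, Theorem 1.1 cannot be obtained from an FKG or Holley type criterion.

## 3. Proof of Theorem 1.2 and Corollary 1.3

From now on all blocks have size one, and $\Lambda=\operatorname{Diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_i\ge0$. For an $n\times n$ matrix $G$ and $A\subset\{1,\dots,n\}$, let $p_G(A)$ be the determinant of the matrix whose $i$th row is that of $I-G$ if $i\in A$, and that of $G$ otherwise.

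**Lemma 3.1.** *For every $G$,*
$$\sum_Ap_G(A)\prod_{i\in A}\frac1{1+\lambda_i}=\frac{\det(I+\Lambda G)}{\det(I+\Lambda)}.\tag{3.1}$$
*If $G$ is invertible, then*
$$p_G(A)=\det G\,\det(G^{-1}-I)_A,\tag{3.2}$$
*with the convention that the empty determinant equals $1$. If $p_G\ge0$, then $p_G$ is the law of a random set $\mathcal D$ such that*
$$\mathbb P(A\subset\mathcal D)=\det(I-G)_A\quad\text{for every }A.$$

*Proof.* Put $z_i=1/(1+\lambda_i)$. The $i$th row of $(I+\Lambda)^{-1}(I+\Lambda G)$ is $G_i+z_i(I-G)_i$, where the subscript denotes a row. Expanding the determinant by rows gives (3.1).

The matrix defining $p_G(A)$ is the product $NG$, where $N$ has the rows of $G^{-1}-I$ on $A$ and those of $I$ elsewhere. This gives (3.2).

Taking $\Lambda=0$ in (3.1) shows that $p_G$ has total mass $1$. Finally, the $i$th row above also equals $I_i-(1-z_i)(I-G)_i$. Hence
$$\mathbb E\prod_{i\in\mathcal D}\big(1-(1-z_i)\big)=\sum_A(-1)^{|A|}\det(I-G)_A\prod_{i\in A}(1-z_i),$$
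and it remains to compare the coefficients of $\prod_{i\in A}(1-z_i)$. ∎

*Proof of Theorem 1.2.* We may again take $S=I$. This replaces $G$ by $S^{-1/2}GS^{-1/2}$, and $I-S^{-1/2}GS^{-1/2}$ has the same principal minors as $I-S^{-1}G$.

(2) ⇒ (3). If $G$ is invertible, $G^{-1}-I$ is positive semidefinite, and $p_G\ge0$ by (3.2). The singular case follows by considering $(1-\epsilon)G+\epsilon I$, since $p_G$ is a polynomial in the entries of $G$. Let $\mathcal D$ have law $p_G$.

The vector $\frac12\eta^2+\frac12\tilde\eta^2$ has Laplace transform $\det(I+\Lambda G)^{-1}$. The vector $(\mathbf e_i\mathbf 1_{\{i\in\mathcal D\}})$ has Laplace transform (3.1). The product of these two transforms is $\det(I+\Lambda)^{-1}$, which proves (1.2). Conversely, (1.2) determines the generating function of $\mathcal D$, and so its law.

(3) ⇒ (1) is immediate.

(1) ⇒ (2). For $0<t<1$, monotone convergence gives
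$$\mathbb E\exp\Big(\tfrac t2\sum_i\eta_i^2\Big)\le(1-t)^{-n}<\infty.$$
The left-hand side is finite only if $t$ times the largest eigenvalue of $G$ is less than $1$. Let $t\uparrow1$. ∎

**Remark 3.2.** The exponential law is the smallest possible one in Theorem 1.2. Let $\mu$ be a law such that $\mu^{\otimes n}$ dominates the law of $\frac12\eta^2$ for every $n$ and every covariance $G\le I$. Take $\eta_i=Z_1/\sqrt n$ for all $i$. Then
$$\mu([t,\infty))^n\ge\mathbb P\big(\tfrac12Z_1^2\ge nt\big),$$
and letting $n\to\infty$ gives $\mu([t,\infty))\ge e^{-t}$. In particular, $G\le I$ does not imply $(Z_i^2)\succeq\eta^2$: Anderson's covariance comparison does not extend to nonconvex monotone events.

*Proof of Corollary 1.3.* Points (1) and (2) are Theorems 1.1 and 1.2, applied to all finite subsets of $E$.

For (3), let $\mu_v$ be the spectral measure of $G$ at a unit vector $v$, and let $\mu_x$ be the one at the basis vector $x$. By definition,
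$$(\log G)(x,x)=\int\log t\,\mu_x(dt)\in[-\infty,\infty).$$
Fix a finite set $A$, and an orthonormal basis $(v_k)$ of $\ell^2(A)$ made of eigenvectors of $G_A$. We have $\sum_k\mu_{v_k}=\sum_{x\in A}\mu_x$. By Jensen's inequality,
$$\log\det G_A=\sum_k\log\langle v_k,Gv_k\rangle\ge\sum_k\int\log t\,\mu_{v_k}(dt)=\sum_{x\in A}(\log G)(x,x).$$
Theorem 1.1 now applies, after discarding the coordinates whose coefficient vanishes.

If $E$ is finite and $G$ is invertible, the product of the coefficients equals $\det G$. By (1.1), none of them can be increased.

If $E$ is a group and $G$ is invariant, their common value is the Fuglede–Kadison determinant of $G$. Li and Thom [15] proved that, for a positive invariant operator on an amenable group, this determinant equals $\inf_A(\det G_A)^{1/|A|}$. ∎

## 4. The nonsymmetric case

For $\alpha>0$, a vector $\psi$ of $\mathbb R^n_+$ is *$\alpha$-permanental with kernel $G$* if
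$$\mathbb E\exp\Big(-\sum_i\lambda_i\psi_i\Big)=\det(I+\Lambda G)^{-\alpha};$$
see [9, 23]. The vector $\frac12\eta^2$ corresponds to $\alpha=\frac12$.

We call $G$ a *Green matrix* if it is invertible, its entries are nonnegative, and the off-diagonal entries of $Q=G^{-1}$ are nonpositive. In other words, $Q$ is a nonsingular $M$-matrix. This class contains the Green functions of transient finite Markov chains, reversible or not.

We use the following standard facts [4, Chapter 6]. The principal minors of $Q$ are positive, and its principal submatrices are nonsingular $M$-matrices. Moreover, if $a_i=Q_{ii}$ and $Q=\operatorname{Diag}(a)(I-P)$, then the nonnegative matrix $P$ has spectral radius less than $1$. With $B=A^c$, the identities
$$G/G_A=(Q_B)^{-1},\qquad (G_A)^{-1}=Q_A-Q_{AB}(Q_B)^{-1}Q_{BA}$$
show that $G/G_A$ and $G_A$ are Green matrices.

Let $\gamma^\alpha_1,\dots,\gamma^\alpha_n$ be independent gamma variables with shape $\alpha$ and scale $1$.

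**Theorem 4.1.** *Let $\psi$ be $\alpha$-permanental with a Green matrix $G$ for kernel, and let $s_1,\dots,s_n>0$.*

1. *$\psi\succeq(s_i\gamma_i^\alpha)_{1\le i\le n}$ if and only if (1.1) holds for every nonempty $A$.*
2. *Let $k\ge\alpha$ be an integer. Then $(s_i\gamma_i^k)_{1\le i\le n}\succeq\psi$ if and only if the spectral radius of $S^{-1}G$ is at most $1$. In that case, and if $\alpha=1$, identity (1.2) holds with $\psi$ in place of $\frac12\eta^2+\frac12\tilde\eta^2$.*

We use the loop representation of $\psi$ [14, 19], which we recall. With $z_i=a_i/(a_i+\lambda_i)$, we have
$$Q+\Lambda=(\operatorname{Diag}(a)+\Lambda)(I-\operatorname{Diag}(z)P).$$
Expanding the logarithm of the determinant gives
$$\det(I+\Lambda G)^{-\alpha}=\prod_iz_i^\alpha\ \exp\Big(-\sum_{\ell\ge2}\ \sum_{i_1,\dots,i_\ell}\frac\alpha\ell P_{i_1i_2}\cdots P_{i_\ell i_1}\,(1-z_{i_1}\cdots z_{i_\ell})\Big).$$
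Consider a Poisson process of closed paths $(i_1,\dots,i_\ell)$ with the finite intensity $\frac\alpha\ell P_{i_1i_2}\cdots P_{i_\ell i_1}$. Attach an independent standard exponential variable to each visit of each path, and let $N_i$ be the total number of visits to $i$. Taking $\gamma^\alpha$ independent of all this, we may realize $\psi$ as
$$\psi_i=\frac1{a_i}\Big(\gamma_i^\alpha+\text{the sum of the $N_i$ exponential variables attached to }i\Big).\tag{4.1}$$

The next two lemmas replace Gaussian conditioning and Anderson's inequality.

**Lemma 4.2.** *Let $A$ be a nonempty proper subset of $\{1,\dots,n\}$. Then $\psi\succeq(\phi,\phi')$, where $\phi$ and $\phi'$ are independent $\alpha$-permanental vectors with kernels $G_A$ and $G/G_A$.*

*Proof.* Take $\phi=\psi_A$, which has kernel $G_A$. Define $\phi'$ on $B=A^c$ by (4.1), using only the paths contained in $B$. This is the same construction for the matrix $Q_B$, so $\phi'$ has kernel $(Q_B)^{-1}=G/G_A$. Clearly $\phi'\le\psi_B$. The vector $\phi$ depends only on $(\gamma_i^\alpha)_{i\in A}$ and on the marked paths that visit $A$. It is therefore independent of $\phi'$. ∎

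**Lemma 4.3.** *For $n\ge2$ and $\theta\in[0,1]$, the matrix $G^\theta$ of (2.2) is a Green matrix, and $\psi$ dominates the $\alpha$-permanental vector with kernel $G^\theta$.*

*Proof.* Write
$$Q=\begin{pmatrix}Q'&-p\\-r^T&a\end{pmatrix},$$
with $a=a_n$ and $p,r$ nonnegative column vectors. Then $H^{-1}=Q'-pr^T/a$, and block inversion gives
$$G^\theta=\begin{pmatrix}H&\theta Hp/a\\ \theta r^TH/a&1/a+\theta^2r^THp/a^2\end{pmatrix},\qquad (G^\theta)^{-1}=\begin{pmatrix}H^{-1}+\theta^2pr^T/a&-\theta p\\-\theta r^T&a\end{pmatrix}.$$
The first matrix is nonnegative. The upper left block of the second equals $Q'-(1-\theta^2)pr^T/a$, whose off-diagonal entries are nonpositive. So $G^\theta$ is a Green matrix.

Let $\Lambda'=\operatorname{Diag}(\lambda_1,\dots,\lambda_{n-1})$, and set
$$z=\frac a{a+\lambda_n},\qquad R=\frac1a\,r^T(H^{-1}+\Lambda')^{-1}p.$$
Take the Schur complement of the last diagonal entry in $(G^\theta)^{-1}+\Lambda$, and apply the formula for a rank-one perturbation. We obtain
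$$\det(I+\Lambda G^\theta)=z^{-1}\det(I+\Lambda'H)\,\big(1+\theta^2(1-z)R\big).\tag{4.2}$$
Put $Y=\exp(-\sum_{i<n}\lambda_i\psi_i)$. By (4.1), $\mathbb E[Ye^{-\lambda_n\psi_n}]=z^\alpha\,\mathbb E[Yz^{N_n}]$. Hence (4.2) with $\theta=1$ reads
$$\mathbb E[Yz^{N_n}]=\det(I+\Lambda'H)^{-\alpha}\big(1+(1-z)R\big)^{-\alpha},\qquad 0<z\le1.\tag{4.3}$$

Now keep each exponential variable attached to $n$ independently with probability $\theta^2$, and change nothing else in (4.1). The resulting vector is at most $\psi$. Its Laplace transform is
$$z^\alpha\,\mathbb E\big[Y\big(1-\theta^2(1-z)\big)^{N_n}\big].$$
By (4.3) and (4.2), this equals $\det(I+\Lambda G^\theta)^{-\alpha}$. ∎

*Proof of Theorem 4.1.* The vector $(\psi_i/s_i)$ has kernel $S^{-1}G$, which is again a Green matrix. So we may assume that $S=I$.

(1) Necessity follows from (2.4), which is obtained as before from the Laplace transform. For sufficiency we use induction on $n$, the case $n=1$ being clear. Take $\theta$ and $A$ from Lemma 2.2. By Lemmas 4.3 and 4.2, $\psi$ dominates a pair of independent $\alpha$-permanental vectors with kernels $G^\theta_A$ and $G^\theta/G^\theta_A$. These are Green matrices of smaller size that satisfy (M). Each of the two vectors thus dominates independent gamma variables with shape $\alpha$. By their independence, so does the pair.

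(2) Let $\varrho$ be the spectral radius of $G$, and suppose that $\varrho\le1$. For $t>1$,
$$(tQ-I)^{-1}=\sum_{j\ge1}t^{-j}G^j$$
has nonnegative entries, so $tQ-I$ is a nonsingular $M$-matrix. Letting $t\downarrow1$, we see that the principal minors of $Q-I$ are nonnegative. Thus $p_G\ge0$ by (3.2), and (3.1) gives (1.2) for $\alpha=1$.

Adding $k$ independent copies of this identity shows that $\gamma^k$ dominates the $k$-permanental vector with kernel $G$. That vector dominates $\psi$, since it has the law of $\psi$ plus an independent $(k-\alpha)$-permanental vector (zero if $k=\alpha$).

Conversely, suppose that $\gamma^k\succeq\psi$. Then $L(t)=\mathbb E\exp(t\sum_i\psi_i)$ is finite, positive and analytic on $(-\infty,1)$. The identity
$$L(t)^{1/\alpha}\det(I-tG)=1$$
holds for $t\le0$, hence for every $t<1$. So $G$ has no eigenvalue in $(1,\infty)$. By the Perron–Frobenius theorem $\varrho$ is an eigenvalue of $G$, and therefore $\varrho\le1$. ∎

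When $\alpha=1$, $S=I$ and $I-Q$ is the generator of a Markov chain, $\mathcal D$ has the law of the complement of the set of roots in the random spanning forest of [2]. In that case (1.2) is close in spirit to Le Jan's interpretation of Wilson's algorithm [14].

We end with an explicit improvement of the permanental inequality. Choose $c\ge\max_ia_i$ and write $Q=c(I-T)$. The matrix $T$ is nonnegative with spectral radius less than $1$, and
$$\log G=-(\log c)I+\sum_{\ell\ge1}\frac{T^\ell}\ell .$$

**Corollary 4.4.** *Let $\psi$ be as in Theorem 4.1, and set $s_i=e^{(\log G)(i,i)}$. Then $\psi\succeq(s_i\gamma_i^\alpha)_{1\le i\le n}$. Moreover $s_i\ge1/a_i$ for every $i$, and no $s_i$ can be increased.*

*Proof.* Let $B=A^c$. From $\det G_A=\det Q_B/\det Q$ we get
$$\log\det G_A=-|A|\log c+\sum_{\ell\ge1}\frac1\ell\big(\operatorname{tr}T^\ell-\operatorname{tr}(T_B)^\ell\big).$$
The difference of traces is the total weight of the closed paths of length $\ell$ that visit $A$. It is at least the weight of those that start in $A$, namely $\sum_{i\in A}T^\ell(i,i)$. This proves (1.1), with equality for $A=\{1,\dots,n\}$. Theorem 4.1 then gives both the domination and the maximality.

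Finally, $T^\ell(i,i)\ge T(i,i)^\ell$, so that
$$\log s_i\ge-\log c-\log(1-T(i,i))=-\log a_i .\qquad∎$$

## References

[1] Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

[2] Avena, L. and Gaudillière, A. (2018). Two applications of random spanning forests. *J. Theoret. Probab.* **31** 1975–2004.

[3] Bapat, R. B. (1989). Infinite divisibility of multivariate gamma distributions and $M$-matrices. *Sankhyā Ser. A* **51** 73–78.

[4] Berman, A. and Plemmons, R. J. (1994). *Nonnegative Matrices in the Mathematical Sciences.* SIAM, Philadelphia.

[5] Dynkin, E. B. (1984). Local times and quantum fields. In *Seminar on Stochastic Processes, 1983* 69–83. Birkhäuser, Boston.

[6] Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications* 69–87. Gordon and Breach, New York.

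[7] Eisenbaum, N. (2014). Characterization of positively correlated squared Gaussian processes. *Ann. Probab.* **42** 559–575.

[8] Eisenbaum, N. and Kaspi, H. (2006). A characterization of the infinitely divisible squared Gaussian processes. *Ann. Probab.* **34** 728–742.

[9] Eisenbaum, N. and Kaspi, H. (2009). On permanental processes. *Stochastic Process. Appl.* **119** 1401–1415.

[10] Evans, S. N. (1991). Association and infinite divisibility for the Wishart distribution and its diagonal marginals. *J. Multivariate Anal.* **36** 199–203.

[11] Griffiths, R. C. (1984). Characterization of infinitely divisible multivariate gamma distributions. *J. Multivariate Anal.* **15** 13–20.

[12] Hough, J. B., Krishnapur, M., Peres, Y. and Virág, B. (2006). Determinantal processes and independence. *Probab. Surv.* **3** 206–229.

[13] Karlin, S. and Rinott, Y. (1981). Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities. *Ann. Statist.* **9** 1035–1049.

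[14] Le Jan, Y. (2011). *Markov Paths, Loops and Fields.* Lecture Notes in Math. **2026**. Springer, Heidelberg.

[15] Li, H. and Thom, A. (2014). Entropy, determinants, and $L^2$-torsion. *J. Amer. Math. Soc.* **27** 239–292.

[16] Liggett, T. M. and Steif, J. E. (2006). Stochastic domination: the contact process, Ising models and FKG measures. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 223–243.

[17] Lyons, R. and Steif, J. E. (2003). Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. *Duke Math. J.* **120** 515–575.

[18] Macchi, O. (1975). The coincidence approach to stochastic point processes. *Adv. in Appl. Probab.* **7** 83–122.

[19] Marcus, M. B. and Rosen, J. (2017). Conditions for permanental processes to be unbounded. *Ann. Probab.* **45** 2059–2086.

[20] Rimoldi, B. and Urbanke, R. (1996). A rate-splitting approach to the Gaussian multiple-access channel. *IEEE Trans. Inform. Theory* **42** 364–375.

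[21] Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* **48** 139–145.

[22] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

[23] Vere-Jones, D. (1997). Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions. *New Zealand J. Math.* **26** 125–149.
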